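# Macroscopic phase separation in periodic media with moving wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Modica–Mortola energy with interface width $\varepsilon$ in a $\delta$-periodic medium whose wells may move, jump and merge. For a scalar order parameter we compute the $\Gamma$-limit at the order of macroscopic interfaces, in every dimension $N\ge2$ and every regime of $\varepsilon/\delta$, with no assumption on the microscopic ground states. It is a bulk term plus one anisotropic perimeter for each gap between ground states. We deduce the asymptotics of mass-constrained minimizers at two-phase coexistence. For an order parameter with two components this picture fails: optimal microstructures can be forced to be aperiodic, and whether the first-order minimum equals a given rational number is undecidable.

## 1. Introduction

### 1.1 The problem and previous results

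Let $W$ be periodic in its first variable, let $\varepsilon_n,\delta_n\to0$, and set
$$G_n(u)=\int_\Omega W(x/\delta_n,u)+\varepsilon_n^2|\nabla u|^2\,dx .$$
For $\varepsilon\ll\delta$ and space-dependent wells, Cristoferi, Fonseca and Ganedi [CFG] computed the $\Gamma$-limits at orders $1$ and $\varepsilon/\delta$. Neither sees macroscopic interfaces, which cost order $\varepsilon$. They expected macroscopic phase separation at the next order. They left this open, together with the structure of mass-constrained minimizers and the other regimes.

The obstacle is that the pure phases are unknown microstructures whose energy can be much larger than $\varepsilon$. Once that energy is subtracted, the energy density has no sign.

To our knowledge, the best previous results at order $\varepsilon$ are these.

- Braides and Zeppieri [BZ] treat an explicit potential in dimension one.
- For fixed wells nothing has to be subtracted. See [CFHP, Mor] for $\varepsilon\sim\delta$ and [CFG2] for $\varepsilon\gg\delta$.
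- Dirr, Lucia and Novaga [DLN] treat a homogeneous double well with a periodic forcing, under smallness and symmetry assumptions. Chambolle and Thouroude [CT] treat a sharp-interface analogue.
- Wojtowytsch [Wo] allows moving wells when $\delta\ll\varepsilon^{3/2}$, and shows that a divergent bulk term can appear beyond this range.

Theorems 1 and 2 treat the scalar problem in all three regimes. Theorem 4 shows that the expected picture is false for vector-valued order parameters.

### 1.2 Setting

Until Section 7, functions take values in $[0,1]$. This is no restriction when truncation to some compact interval lowers the energy, including the linear term introduced below.

The sample $\Omega$ and the cell $Y$ are copies of $\mathbb R^N/\mathbb Z^N$, with $N\ge2$ and $1/\delta_n\in\mathbb N$. We use periodic boundary conditions because cells cut by a boundary also contribute at order $\varepsilon$. Such boundary layers are not studied here.

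The potential $W\ge0$ is bounded, measurable in $y\in Y$, and uniformly Lipschitz in $t\in[0,1]$. The ratio $\varepsilon_n/\delta_n$ converges in $[0,\infty]$. Only when its limit is $0$ do we assume more, namely the structure used in [CFG]:

**(W)** The cell is divided into finitely many open convex polyhedra $D_i$. On $D_i\times[0,1]$, the potential extends to a Lipschitz function on the closure, which vanishes exactly on the graphs of two Lipschitz functions $a_i\le b_i$.

We write $a,b$ for the resulting wells, $\Sigma=\bigcup\partial D_i$, and $D=\{a<b\}\setminus\Sigma$.

Let $q_n=\lfloor\varepsilon_n/\delta_n\rfloor$ if $\varepsilon_n/\delta_n\to\infty$, and $q_n=1$ otherwise. Put $h_n=q_n\delta_n$ and $\eta_n=\varepsilon_n/h_n$, so that $\eta_n\to\eta<\infty$. Fix chemical potentials $\lambda_n\to\lambda\in\mathbb R$, possibly zero. Define
$$f_n(v)=\eta_n^{-1}W(q_ny,v)+\eta_n|\nabla v|^2-\lambda_nv,\qquad E_n(v)=\int_Yf_n(v),\qquad e_n=\min E_n .$$
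The energy at interfacial order is
$$F_n(u)=\frac{G_n(u)}{\varepsilon_n}-\frac1{h_n}\Big(e_n+\lambda_n\int_\Omega u\Big),\qquad u\in H^1(\Omega;[0,1]).$$
We often drop the index on $\varepsilon,\delta,h,q$.

The unfolding of $u$ is $T_nu(x)(y)=u(\delta\lfloor x/\delta\rfloor+hy)$, for $y\in\mathbb R^N$. We say that $u_n\to u$ *two-scale* if $T_nu_n\to u$ in $L^1(\Omega\times[0,1)^N)$. For $q=1$ this is the topology of [CFG]. We regard $u(x)=u(x,\cdot)$ as a periodic function.

**The limit cell energy.** For $0\le\zeta\in C_c^\infty(\mathbb R^N)$ and $v\in H^1_{\rm loc}$, put $E_n(v;\zeta)=\int\zeta f_n(v)$. If $\eta>0$, let
$$E(v;\zeta)=\int\zeta\,\big(\eta^{-1}W^*(y,v)+\eta|\nabla v|^2-\lambda v\big),$$
where $W^*=\int_YW\,dy$ if $q_n\to\infty$, and $W^*=W$ otherwise. If $\eta=0$ and $v=a+(b-a)1_A$, let
$$E(v;\zeta)=\int_D\zeta\gamma\,|D1_A|+\int_\Sigma\zeta\, d(v^-,v^+)\,d\mathcal H^{N-1}-\lambda\int\zeta v .$$
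Here $\pm$ denotes traces on $\Sigma$, and
$$\gamma=\int_a^b2\sqrt W\,dt,\qquad d(p,p')=\min_z\Big(\Big|\int_p^z2\sqrt{W^-}\,dt\Big|+\Big|\int_z^{p'}2\sqrt{W^+}\,dt\Big|\Big).$$
The energy is $+\infty$ when these expressions are not defined on $\{\zeta>0\}$. For periodic $v$, let $E(v)$ be the energy per cell. Let $e=\min E$, and let $\mathcal M$ be the set of minimizers, called *ground states*.

**Gaps.** Write $\chi_v(y,t)=1_{\{t<v(y)\}}$. Suppose $v_-\le v_+$ are distinct ground states with no other ground state between them. The set $\alpha=\{v_-<t<v_+\}\subset Y\times(0,1)$ is then called a *gap*. Sets are identified up to null sets.

**Surface tensions.** A *weight* is a function $0\le\zeta\in C_c^\infty(\mathbb R^N)$ with $\sum_{j\in\mathbb Z^N}\zeta(\cdot+j)=1$. The *mismatch* of $v$ is
$$m(v,\zeta)(y,t)=\sum_j\nabla\zeta(y+j)\,\chi_v(y+j,t)\ \in\ \mathsf H:=L^2(Y\times(0,1);\mathbb R^N).$$
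It vanishes for periodic $v$. A *calibration* is a field $Z\in\mathsf H$ such that
$$E(v;\zeta)-e+\langle Z,m(v,\zeta)\rangle\ge0\quad\text{for all $v$ and all weights }\zeta. \tag{1}$$
Let $\mathcal C$ be the set of calibrations. For a gap $\alpha$, let $\mathcal W_\alpha$ be the closure of $\{\int_\alpha Z:Z\in\mathcal C\}$. We will see that this convex set is nonempty and bounded. Let $\sigma_\alpha$ be its support function, and set
$$\operatorname{Per}_\alpha(g)=\sup\Big\{-\int_\Omega g\operatorname{div}\xi:\ \xi\in C^\infty(\Omega;\mathcal W_\alpha)\Big\}.$$
For a set of finite perimeter with inner normal $\nu$, we have $\operatorname{Per}_\alpha(A):=\operatorname{Per}_\alpha(1_A)=\int_{\partial^*A}\sigma_\alpha(\nu)\,d\mathcal H^{N-1}$.

### 1.3 Results

**Theorem 1.** *Suppose that the one-cell functionals $(E_n-e_n)/h_n$ $\Gamma$-converge in $L^1(Y)$ to $\mathcal B$, as they always do along a subsequence. Then $F_n\ge0$, and $F_n$ $\Gamma$-converges in the two-scale topology to*
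$$F(u)=\int_\Omega\mathcal B(u(x))\,dx+\sum_{\text{gaps }\alpha}\operatorname{Per}_\alpha(A_\alpha),\qquad A_\alpha=\{x:\chi_{u(x)}=1\text{ on }\alpha\},$$
*if $u(x)\in\mathcal M$ a.e., and to $+\infty$ otherwise.*

The set $\mathcal M$ may be uncountable and need not be totally ordered. The perimeter term depends only on $E$, and hence not on the rate at which $\varepsilon/\delta$ converges. The bulk term does depend on that rate.

Call a gap *connected* if its periodic lift to $\mathbb R^N\times(0,1)$ is, up to a null set, a connected open set.

**Theorem 2.** *(a) If $\mathcal M$ is finite and all gaps are connected, every sequence with bounded $F_n$ has a two-scale convergent subsequence.*

*(b) Suppose that for some $\lambda$ we have $\mathcal M=\{v_-,v_+\}$ with a connected gap $\alpha$. Let $\bar m=\int_Y((1-\theta)v_-+\theta v_+)$ with $0<\theta<1$. Put $\psi_n=\max_{\lambda'}(e_n(\lambda')+\lambda'\bar m)$, where $e_n(\lambda')$ is the cell minimum with chemical potential $\lambda'$. Then*
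$$\min_{\int u=\bar m}G_n(u)=\eta_n\psi_n+\varepsilon_n\min_{|A|=\theta}\operatorname{Per}_\alpha(A)+o(\varepsilon_n).$$
*Up to subsequences, minimizers converge two-scale to $v_+1_A+v_-1_{\Omega\setminus A}$, where $A$ solves this isoperimetric problem.*

For example, take $W=\operatorname{dist}^2(t-g(y),\{\frac14,\frac34\})$ with $g$ small, nonconstant and piecewise constant. This is a multidimensional version of the potential of [BZ]. For $\eta=\lambda=0$ one has $\mathcal M=\{a,b\}$ and $e=\frac12\int_\Sigma|g^+-g^-|^2>0$. So (b) applies, although the bulk energy is much larger than $\varepsilon$.

**Corollary 3.** *(i) Let $\varepsilon\ll\delta$ and $\lambda=0$, and let the wells $a<b$ be Lipschitz on $Y$. Then Theorem 2(b) applies with $v_-=a$, $v_+=b$ and*
$$\sigma_\alpha(\nu)=\inf_{\varphi\in C^\infty(Y)}\int_Y\gamma\,|\nu+\nabla\varphi| .$$
*If $\varepsilon/\delta^2\to\ell<\infty$, then $G_n/\varepsilon_n$ $\Gamma$-converges to*
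$$\operatorname{Per}_\alpha(A)+\ell|A|\int_Y|\nabla b|^2+\ell(1-|A|)\int_Y|\nabla a|^2 .$$

*(ii) Let $\varepsilon\gg\delta$. The ground states are the constants minimizing $W^*(t)-\lambda t$. A gap $Y\times(t_-,t_+)$ has $\sigma_\alpha(\nu)=|\nu|\int_{t_-}^{t_+}2\sqrt{W^*(t)-\lambda t-e}\,dt$.*

Now let $N=2$, $u:\Omega\to\mathbb R^2$ and $\varepsilon\ll\delta$. Let $e^{(k)}$ be the least sharp-interface energy per unit area among $k\mathbb Z^2$-periodic microstructures. Thus $e^{(1)}$ is the minimum of the first-order limit in [CFG].

**Theorem 4.** *From any finite set $\mathcal T$ of Wang tiles one can compute a potential satisfying hypotheses (W1)–(W5) of [CFG], and a rational number $c$, such that:*

1. *$\frac{\delta_n}{\varepsilon_n}\min G_n\to e^{(\infty)}:=\inf_ke^{(k)}\ge c$;*
2. *$e^{(\infty)}=c$ if and only if $\mathcal T$ tiles the plane;*
3. *$e^{(k)}=c$ if and only if $\mathcal T$ has a $k\mathbb Z^2$-periodic tiling.*

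*Consequently, no algorithm decides whether $e^{(\infty)}=c$. Moreover, for some such potential, $(G_n(u_n)-\min G_n)/\varepsilon_n\to\infty$ whenever $u_n$ converges strongly two-scale with respect to cells of side $k\delta_n$, for any fixed $k$.*

Strong two-scale compactness at order $\varepsilon/\delta$, asserted in the arXiv version of [CFG], fails already for stripes of width $\sqrt\delta$. We do not use it. Theorem 4 shows that its failure can change the minimum value.

**Borrowed ideas.** Lifting to subgraphs is classical [ABD], as is the use of maxima and minima in periodic scalar problems [Mos]. Calibrations for homogenized perimeters come from [CT], and their uniqueness on minimizing boundaries from [CGN]. Sums over gaps occur in Senn's work on the minimal average action [Se]. The key new steps are a gluing estimate uniform in $\varepsilon/\delta$ and the splitting of sorted translates in Section 4.

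## 2. Gluing and duality

**Lemma 5.** *The functionals $E_n(\cdot;\zeta)$ are equicoercive and $\Gamma$-converge to $E(\cdot;\zeta)$ in $L^1(\{\zeta>0\})$. The same holds for $E_n$ and $E$ on $Y$.*

*Proof.* For $\eta>0$, use Rellich's theorem and weak lower semicontinuity. The potential term converges along $L^1$-convergent sequences, because $W(q_n\cdot,t)\rightharpoonup W^*(\cdot,t)$ and $W$ is Lipschitz in $t$. For recovery, multiply $v$ by $\min\{1,(\zeta/r-1)_+\}$, use $|\nabla\zeta|^2\le C\zeta$, and let $r\to0$.

For $\eta=0$ this is the known sharp-interface limit at a fixed scale [Bo, CFG, CDP]. We recall the scalar argument.

Bounded energy forces $\operatorname{dist}(v_n,\{a,b\})\to0$ in measure. The inequality $W/\eta_n+\eta_n|\nabla v|^2\ge2\sqrt W|\nabla v|$ and the coarea formula give compactness and the lower bound in $D$. The same inequality on short segments normal to $\Sigma$ gives the term $d$.

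For recovery, first replace $v$ by $a$ on $\{b-a<r\}\cup\{\zeta<r\}$. By the coarea formula, the extra cost vanishes along a suitable sequence $r\to0$. Next approximate $A$ strictly in each $D_i$ by polyhedra; traces then converge in $L^1$. Finally, insert nearly optimal one-dimensional profiles of width $O(\eta_n)$ across small pieces of the faces. Join them with gradient $O(1/\eta_n)$ near the edges, on a set of volume $O(\eta_n^2)$. ∎

In particular $e_n\to e$. Since $f_n(v\vee w)+f_n(v\wedge w)=f_n(v)+f_n(w)$, we also obtain
$$E(v\vee w;\zeta)+E(v\wedge w;\zeta)\le E(v;\zeta)+E(w;\zeta). \tag{2}$$
Hence $\mathcal M$ is a lattice, and it is compact in $L^1(Y)$.

**Sorting.** If $\Phi(y,t)$ is nonincreasing in $t$, its *level function* $w_s$ is defined by $\chi_{w_s}=1_{\{\Phi>s\}}$. Suppose $\Phi=\sum c_i\chi_{v_i}$ is a finite sum with constants $c_i\ge0$ and $v_i\in H^1_{\rm loc}$. Then the $w_s$ are obtained by sorting the values $v_i(y)$, so they belong to $H^1_{\rm loc}$. Gradients agree a.e. on coincidence sets, and therefore
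$$\int_0^{\sum c_i}f_n(w_s)\,ds=\sum c_if_n(v_i),\qquad\int_0^{\sum c_i}\chi_{w_s}\,ds=\Phi. \tag{3}$$

The next lemma allows variable coefficients. Choose $K>0$ with $\|W\|_\infty+2\eta_n|\lambda_n|\le K^2/4$ for all $n$.

**Lemma 6 (gluing).** *Let $\mathbb T=\mathbb R^N/L\mathbb Z^N$ with $qL\in\mathbb N$. Take finitely many $v_i\in H^1_{\rm loc}$ and $0\le\zeta_i\in C_c^\infty$. Let $\sum'$ denote summation over $i$ and over translates by $L\mathbb Z^N$. Assume that $\sum'\zeta_i$ is a constant $S$, and that $m=\sum'\nabla\zeta_i\chi_{v_i}$ satisfies $L^{-N}\int_{\mathbb T}\int_0^1|m|^2\le\beta^2$, with $\beta>0$.*

*Put $\vartheta=2\eta_n\beta/K$. Then the level functions of $\Phi=\sum'\zeta_i\chi_{v_i}+\vartheta(1-t)$ satisfy*
$$\int_0^{S+\vartheta}\!\!\int_{\mathbb T}(f_n(w_s)-e_n)\,dy\,ds\le\sum_i\int\zeta_i(f_n(v_i)-e_n)\,dy+K\beta L^N .$$

*Proof.* Extend $\Phi$ by $S+\vartheta$ for $t<0$ and by $0$ for $t>1$. With $\boldsymbol\delta$ denoting a Dirac mass in $t$,
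$$-\partial_t\Phi={\sum}'\zeta_i\boldsymbol\delta_{v_i}+\vartheta1_{(0,1)},\qquad\nabla_y\Phi={\sum}'\zeta_i\nabla v_i\,\boldsymbol\delta_{v_i}+m1_{(0,1)} .$$
For each $y$, the first measure is the image of $ds$ under $s\mapsto w_s(y)$. Since $e_n\ge-|\lambda_n|$, the terms without gradient therefore increase by at most $\vartheta L^NK^2/(4\eta_n)$.

Convolve $\Phi$ with a Gaussian in $(y,t)$ to obtain $\Phi^r$. Then $\partial_t\Phi^r<0$, so its level functions $w^r_s$ are smooth. A change of variables and the Cauchy–Schwarz inequality give
$$\iint|\nabla w_s^r|^2\,dy\,ds=\iint\frac{|\nabla_y\Phi^r|^2}{|\partial_t\Phi^r|}\,dy\,dt\le\sum_i\int\zeta_i|\nabla v_i|^2+\frac{\beta^2L^N}{\vartheta}.$$
Also $\|w^r-w\|_{L^1(dy\,ds)}=\|\Phi^r-\Phi\|_{L^1}\to0$, so the same bound holds for $w_s$. Each of the two errors in the energy equals $K\beta L^N/2$. ∎

A *combination* is a finite family of numbers $c_i\ge0$, weights $\zeta_i$, and functions $v_i$ with $E(v_i;\zeta_i)<\infty$. Its cost and mismatch are
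$$\kappa=\sum c_i(E(v_i;\zeta_i)-e),\qquad m=\sum c_i\,m(v_i,\zeta_i).$$
Put $H(P)=\sup_{Z\in\mathcal C}\langle Z,P\rangle$.

**Lemma 7.** *(i) There are $Z_n\in\mathsf H$ with $\|Z_n\|\le K$ satisfying (1) with $E_n,e_n$ in place of $E,e$. Their weak limit points belong to $\mathcal C$.*

*(ii) For $r\ge K$ and $P\in\mathsf H$,*
$$\inf_{\text{combinations}}(\kappa+r\|m+P\|)=\max\{\langle Z,P\rangle:Z\in\mathcal C,\ \|Z\|\le r\}.$$

*(iii) If $H(P)<\infty$ and $\tau>0$, some combination has $\kappa<H(P)+\tau$ and $\|m+P\|<\tau$.*

*Proof.* Form combinations using $E_n,e_n$. Lemma 6 with $L=1$ has a nonnegative left side, so $\kappa+K\|m\|\ge0$. Hence $P\mapsto\inf(\kappa+K\|m+P\|)$ is finite, sublinear and Lipschitz.

A functional $\langle Z,\cdot\rangle$ lies below it exactly when $\|Z\|\le K$ and $\kappa+\langle Z,m\rangle\ge0$ for all combinations. To see necessity, test with the empty combination and with $P=-m$. The Hahn–Banach theorem now gives $Z_n$.

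The mismatch is continuous from $L^1(\{\zeta>0\})$ to $\mathsf H$. Testing with recovery sequences completes (i). In particular $\kappa+K\|m\|\ge0$ for the limit energy, and the same Hahn–Banach argument gives (ii).

For (iii), choose a combination with $\kappa+r\|m+P\|<H(P)+\tau$. Then $(r-K)\|m+P\|\le H(P)+\tau+K\|P\|$. Take $r$ large. ∎

The limit in Theorem 1 is unchanged by passing to subsequences. We may therefore assume $Z_n\rightharpoonup Z^0\in\mathcal C$.

Let $\rho$ be the convolution of $\prod_i(1-|y_i|)_+$ with an even smooth probability density that is positive exactly on $(-1,1)^N$. Then $\rho$ is a weight, $\{\rho>0\}=V:=(-2,2)^N$, and
$$\sum_j\rho(y+j)\,j=-y. \tag{4}$$
Write $m(v)=m(v,\rho)$. For $Z\in\mathcal C$, define the nonnegative functionals
$$R_n(v)=E_n(v;\rho)-e_n+\langle Z_n,m(v)\rangle,\qquad R^Z(v)=E(v;\rho)-e+\langle Z,m(v)\rangle .$$
By Lemma 5, $R_n$ $\Gamma$-converges to $R^{Z^0}$, and each set $\bigcup_n\{R_n\le C\}$ is precompact in $L^1(V)$.

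We have $T_nu(x)(y+j)=T_nu(x+hj)(y)$. Averages over $x$ are therefore periodic in $y$, and the mismatch integrates to zero. This gives the exact identity
$$F_n(u)=\frac1h\int_\Omega R_n(T_nu(x))\,dx\ge0. \tag{5}$$

## 3. Calibrations and gaps

The *atoms* are the gaps, together with the bottom $\{t<\min\mathcal M\}$ and the top $\{t>\max\mathcal M\}$. Say that $v$ *splits* a set if $\chi_v$ is not a.e. constant on it.

No ground state $w$ splits an atom. For a gap, this holds because $(w\vee v_-)\wedge v_+\in\{v_-,v_+\}$.

Conversely, a non-null set split by no ground state lies in an atom. If it is not in the top or bottom, let $v_+$ be the least ground state above it. Let $v_-$ be the greatest ground state that lies below it and satisfies $v_-\le v_+$. These exist because $\mathcal M$ is a compact lattice, and they bound a gap.

Two overlapping atoms coincide, since neither is split by the ground states defining the other. So the atoms are disjoint and countable in number.

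Let $\mathsf X=\mathsf H$ if $\eta>0$. If $\eta=0$, let $\mathsf X$ be the closed subspace of fields $p(y)1_{\{a<t<b\}}$. The mismatch of any function of finite limit energy belongs to $\mathsf X$.

**Lemma 8.** *Let $Z,Z'\in\mathcal C$.*

*(i) The field equal to $Z'$ on one gap and to $Z$ elsewhere belongs to $\mathcal C$.*

*(ii) For $P\in\mathsf X$, we have $\langle Z-Z',P\rangle=\sum_{\text{atoms }\alpha}\int_\alpha(Z-Z')\cdot P$.*

*(iii) Each $\mathcal W_\alpha$ is bounded.*

*Proof.* (i) For $w\in\mathcal M$ we have
$$m(v\wedge w,\zeta)=\chi_w\,m(v,\zeta),\qquad m(v\vee w,\zeta)=(1-\chi_w)\,m(v,\zeta).$$
By (2), $\chi_wZ+(1-\chi_w)Z'\in\mathcal C$. Apply this at both boundaries of the gap.

(ii) We first localize (1). For $w\in\mathcal M$ and $0\le\varphi\in C_c^\infty$,
$$E(v;\varphi)-E(w;\varphi)+\iint\nabla\varphi\cdot Z\,(\chi_v-\chi_w)\,dy\,dt\ge0. \tag{6}$$
Indeed, take $j\in\mathbb Z^N$ large and a weight $\zeta_0$ that is positive on $j+\operatorname{supp}\varphi$ and vanishes near $\operatorname{supp}\varphi$. For small $c>0$, the function $\zeta_0+c\varphi-c\varphi(\cdot-j)$ is a weight. Apply (1) with this weight to the function equal to $v$ on $\{\varphi>0\}$ and to $w$ elsewhere.

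*Case $\eta>0$.* The potential is Lipschitz in $t$, so comparison with truncations of $w+s\varphi$ gives $|\Delta w|\le C$ for all ground states. Thus $\mathcal M$ is compact in $C^1$, and the union $\mathcal L$ of their graphs is closed. Its complement is covered by atoms.

Let $(y_0,t_0)\in\mathcal L$, with $t_0=w(y_0)\in(0,1)$, be a Lebesgue point of $Z$. In (6) take $v=t_0+\xi\cdot(y-y_0)$ and the test function $\varphi((y-y_0)/r)$. Divide by $r^N$ and let $r\to0$. We find that $\eta|\xi|^2-Z(y_0,t_0)\cdot\xi$ is minimal at $\xi=\nabla w(y_0)$. Hence $Z=2\eta\nabla w=Z'$ a.e. on $\mathcal L$.

*Case $\eta=0$.* Put $z=\int_a^bZ\,dt$, and define $z'$ likewise. In $D$, the set $A$ associated with a ground state locally minimizes $\int\gamma|D1_A|-\lambda\int_A(b-a)$, where $\gamma$ is positive and continuous. These sets therefore satisfy the standard volume and perimeter density estimates, locally uniformly in $D$.

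Let $\mathcal L$ be the closure in $D$ of the union of their boundaries. The complement of the atoms consists of whole fibres $\{y\}\times(a,b)$ with $y\in\mathcal L$. It suffices to show $z=z'$ a.e. on $\mathcal L$.

Let $y_0\in\mathcal L$ be a Lebesgue point of $z$ and $z'$, and put $z_0=z(y_0)$, $\gamma_0=\gamma(y_0)$. Choose $r_i\to0$ and ground-state sets $A_i$ with $\operatorname{dist}(y_0,\partial A_i)\le r_i$. By the density estimates, a subsequence of $(A_i-y_0)/r_i$ converges to a set $A_\infty$ with $D1_{A_\infty}\ne0$. Blowing up (6) gives the inequality of measures
$$\gamma_0|D1_A|-z_0\cdot D1_A\ \ge\ \gamma_0|D1_{A_\infty}|-z_0\cdot D1_{A_\infty}$$
whenever $A$ is empty or a half-space.

In every direction some hyperplane is $|D1_{A_\infty}|$-null, so $|z_0|\le\gamma_0$. Taking $A=\emptyset$ then forces $z_0=\gamma_0\nu$ a.e. on $\partial^*A_\infty$. The same holds for $z'(y_0)$, with the same $A_\infty$.

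(iii) Let $\nu$ be a coordinate direction or its opposite. In (6), take $w=v_-$ and $v=v_-+g(y\cdot\nu)(v_+-v_-)$. Here $g$ is a step from $0$ to $1$, Lipschitz if $\eta>0$ and sharp if $\eta=0$. Use the test function $\varphi(\cdot/r)$ and let $r\to\infty$.

The energy difference is $O(r^{N-1})$, because $E(v_-)=E(v_+)$. The last term in (6) is
$$-r^{N-1}\Big(\nu\cdot\int_\alpha Z\Big)\int_{\nu^\perp}\varphi+o(r^{N-1}).$$
This bounds $\nu\cdot\int_\alpha Z$ independently of $Z$. ∎

Let $u:\Omega\to\mathcal M$ be measurable, and let $\varrho$ be a smooth probability density on $\Omega$. Put
$$\Theta^x=\int_\Omega\varrho(x-x')\chi_{u(x')}\,dx',\qquad P(x)=\nabla_x\Theta^x\in\mathsf X .$$
On a gap $\alpha$, the field $P(x)$ equals the constant vector $p_\alpha=\nabla(\varrho*1_{A_\alpha})(x)$. It vanishes on the top and bottom. By Lemma 8,
$$H(P(x))-\langle Z^0,P(x)\rangle=\sum_\alpha\Big(\sigma_\alpha(p_\alpha)-p_\alpha\cdot\int_\alpha Z^0\Big),$$
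and all terms are nonnegative. Integration over $\Omega$ removes the linear terms:
$$\int_\Omega H(P(x))\,dx=\sum_\alpha\operatorname{Per}_\alpha(\varrho*1_{A_\alpha})\le\sum_\alpha\operatorname{Per}_\alpha(A_\alpha). \tag{7}$$

## 4. The lower bound in Theorem 1

Let $u_n\to u$ two-scale with $F_n(u_n)$ bounded. By continuity of translations, $T_nu_n\to u$ in $L^1(\Omega\times V)$. Identity (5) and Fatou's lemma give $u(x)\in\mathcal M$ a.e.

Fix $\varrho$ and set
$$\Theta_n^x=\int_\Omega\varrho(x-x')\chi_{T_nu_n(x')}\,dx'.$$
This is a finite convex combination of subgraphs. Let $U_{n,s}^x$ and $U_s^x$ be the level functions of $\Theta_n^x$ and $\Theta^x$. By (3) and (5),
$$F_n(u_n)=\int_\Omega J_n(x)\,dx,\qquad J_n(x)=\frac1h\int_0^1R_n(U^x_{n,s})\,ds .$$
We claim that for every $x$ and every $Z\in\mathcal C$,
$$\liminf_nJ_n(x)\ge\int_0^1\mathcal B(U^x_s)\,ds+\langle Z-Z^0,P(x)\rangle. \tag{8}$$

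Given (8), take the supremum over $Z$ and integrate. Fatou's lemma and (7) yield
$$\liminf F_n(u_n)\ge\int_\Omega\int_0^1\mathcal B(U_s^x)\,ds\,dx+\sum_\alpha\operatorname{Per}_\alpha(\varrho*1_{A_\alpha}).$$
As $\varrho$ concentrates at $0$, we have $\iint\|U_s^x-u(x)\|_1\,ds\,dx=\int\|\Theta^x-\chi_{u(x)}\|_1\,dx\to0$. Lower semicontinuity then gives $\liminf F_n(u_n)\ge F(u)$.

To prove (8), fix $x$ and drop it from the notation. Pass to a subsequence along which $J_n$ tends to its lower limit, assumed finite.

**Step 1: the total mismatch.** We have $\Theta_n^x(y+j,t)=\Theta_n^{x+hj}(y,t)$, and the $x$-derivatives of $\Theta_n^x$ are bounded. Therefore
$$\int_0^1|\chi_{U_{n,s}}(y+j,t)-\chi_{U_{n,s}}(y,t)|\,ds\le Ch|j|. \tag{9}$$
In particular, $h^{-1}\int_0^1|m(U_{n,s})|\,ds\le C_0$ pointwise. Taylor's formula and (4) give
$$\frac1h\int_0^1m(U_{n,s})\,ds=-\nabla_x\Theta_n^x+O(h)\longrightarrow-P\quad\text{in }\mathsf H. \tag{10}$$

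**Step 2: levels far from $\mathcal M$.** Fix $\tau>0$. Let $S_n$ be the set of $s\in(0,1)$ with $\operatorname{dist}_{L^1(V)}(U_{n,s},\mathcal M)>\tau$. There is $c_\tau>0$ such that, for large $n$ and $s\in S_n$,
$$R_n(U_{n,s})+\sum_{|j|_\infty\le2}\|U_{n,s}(\cdot+j)-U_{n,s}\|_{L^1((0,1)^N)}\ge c_\tau .$$
Otherwise compactness would produce a periodic function of energy $e$ outside $\mathcal M$. By (9), $|S_n|\le C_\tau h$.

Let $\mu_n$ be the image of $h^{-1}1_{S_n}ds$ under $s\mapsto U_{n,s}\in L^1(V)$. These measures have bounded mass, and $\int R_n\,d\mu_n$ is bounded. So they are tight, and a subsequence converges weakly to some $\mu$. Since $m$ is bounded and continuous,
$$m_n':=\int m\,d\mu_n\longrightarrow m':=\int m\,d\mu\quad\text{strongly in }\mathsf H .$$
The $\Gamma$-liminf inequality for $R_n$, Skorokhod's representation and Fatou's lemma give
$$\liminf\frac1h\int_{S_n}R_n(U_{n,s})\,ds\ge\int R^{Z^0}d\mu\ge\int(R^{Z^0}-R^Z)\,d\mu=-\langle Z-Z^0,m'\rangle. \tag{11}$$
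In particular $\mu$-a.e. function has finite energy, so $m'\in\mathsf X$.

**Step 3: the other levels carry little mismatch on atoms.** By (10),
$$m_n'':=\frac1h\int_{S_n^c}m(U_{n,s})\,ds\longrightarrow m'':=-P-m'\in\mathsf X .$$
Fix an atom $\alpha$, and let $\alpha_V$ be its periodic lift to $V\times(0,1)$. For $s\notin S_n$, the subgraph of $U_{n,s}$ either occupies at most measure $\tau$ of $\alpha_V$, or omits at most measure $\tau$ of it.

The subgraphs are nested in $s$. So the union of the occupied sets of the first kind has measure at most $\tau$, and so does the union of the omitted sets of the second kind. Hence $m_n''$ vanishes on $\alpha$ outside a set of measure $2\tau$.

Since $|m_n''|\le C_0$, its $L^2$ norm on the union of all atoms is at most
$$\omega(\tau):=C_0\Big(\sum_\alpha\min\{2\tau,|\alpha|\}\Big)^{1/2}.$$
By dominated convergence, $\omega(\tau)\to0$ as $\tau\to0$. Lemma 8(ii) now gives
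$$|\langle Z'-Z^0,m''\rangle|\le\|Z'-Z^0\|\,\omega(\tau)\qquad\text{for all }Z'\in\mathcal C. \tag{12}$$
The right side of (11) is therefore at least $\langle Z-Z^0,P\rangle-\|Z-Z^0\|\omega(\tau)$.

**Step 4: the other levels pay for the bulk term.** By (12) and Lemma 7(ii), there is a combination $(c_i,v_i,\zeta_i)$ whose cost and mismatch satisfy
$$\kappa+K\|m+m''\|\le\langle Z^0,m''\rangle+2K\omega(\tau)+\tau .$$
Choose recovery sequences $v_{i,n}$. Apply Lemma 6 with $L=1$ to two families together:

- the finitely many functions $U_{n,s}$, $s\notin S_n$, with coefficients $\rho\,ds$;
- the functions $v_{i,n}$, with coefficients $hc_i\zeta_i$.

We can take $\beta=h(\|m+m''\|+o(1))$. The lemma gives periodic functions $w_{n,s}$ with
$$\begin{aligned}\frac1h\int(E_n(w_{n,s})-e_n)\,ds&\le\frac1h\int_{S_n^c}R_n(U_{n,s})\,ds-\langle Z_n,m_n''\rangle+\kappa+K\|m+m''\|+o(1)\\&\le\frac1h\int_{S_n^c}R_n(U_{n,s})\,ds+2K\omega(\tau)+\tau+o(1).\end{aligned}$$
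Since $|S_n|\to0$, the function $\Phi$ of Lemma 6 converges to $\Theta^x$. So along a subsequence $w_{n,s}\to U_s$ in $L^1(Y)$ for a.e. $s$. By Fatou's lemma, the lower limit of the left side is at least $\int_0^1\mathcal B(U_s)\,ds$.

Adding (11) and letting $\tau\to0$ proves (8). ∎

## 5. The upper bound in Theorem 1

Let $F(u)<\infty$ and $0<\tau<1$. Choose $\varrho$ with $\int\|\Theta^x-\chi_{u(x)}\|_1\,dx<\tau$.

**Bulk states.** Partition $\mathcal M$ into finitely many Borel sets $\mathcal M_l$ of small diameter. Discard those with $|\{u\in\mathcal M_l\}|=0$. In each remaining set choose $v_l$ nearly minimizing $\mathcal B$, and put $\theta_l=\varrho*1_{\{u\in\mathcal M_l\}}$. We can arrange that
$$\sum_l\mathcal B(v_l)\int\theta_l\le\int\mathcal B(u)+\tau,\qquad\Big\|\sum_l\theta_l\chi_{v_l}-\Theta\Big\|_{C^1(\Omega;L^2)}\le\tau .$$
Choose periodic $v_{l,n}\to v_l$ with $(E_n(v_{l,n})-e_n)/h\to\mathcal B(v_l)$.

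**Interfaces.** By (7), $H(P(x))$ is integrable. Apply Lemma 7(iii) at a.e. $x$. Since $\mathbb R\times\mathsf H$ is separable, the combination can be chosen measurably from a countable list. Keep finitely many of them, use the empty combination on the small remaining set, and mollify the coefficients in $x$.

This gives finitely many pairs $(g_i,\zeta_i)$ and smooth functions $c_i\ge0$ on $\Omega$ with
$$\sum_i(E(g_i;\zeta_i)-e)\int c_i\le\sum_\alpha\operatorname{Per}_\alpha(A_\alpha)+2\tau,\qquad\Big\|\sum_ic_i\,m(g_i,\zeta_i)+P\Big\|_{L^2(\Omega;\mathsf H)}\le2\tau .$$
A ground state has zero cost and zero mismatch. By adding one to the family, we make $\sum c_i$ constant. Let $g_{i,n}$ be recovery sequences from Lemma 5.

**Gluing.** Apply Lemma 6 with $L=1/h$. For each $p\in q^{-1}\mathbb Z^N$ modulo $L\mathbb Z^N$, use

- $v_{l,n}(y-p)$ with coefficient $q^{-N}\theta_l(hy)\rho(y-p)$;
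- $g_{i,n}(y-p)$ with coefficient $q^{-N}h\,c_i(hy)\zeta_i(y-p)$.

The coefficients sum to a constant $1+O(h)$.

Let $\mathcal A_n$ denote averaging of a periodic function over translates by $q^{-1}\mathbb Z^N/\mathbb Z^N$. It is a contraction and it fixes $\chi_{v_l}$: either $q=1$, or the ground states are constants. The total mismatch is
$$h\,\mathcal A_n\Big[\sum_l\nabla\theta_l(x)\chi_{v_{l,n}}+\sum_ic_i(x)\,m(g_{i,n},\zeta_i)\Big]_{x=hy}+O(h^2).$$
For large $n$ we can therefore take $\beta=4\tau h$.

Riemann sums of mesh $\delta$ integrate smooth periodic functions with error $O(\delta^2)=o(h)$. So, writing $u_{n,s}(x)=w_s(x/h)$, Lemma 6 gives
$$\int_0^1F_n(u_{n,s})\,ds\le\sum_l\frac{E_n(v_{l,n})-e_n}{h}\int\theta_l+\sum_i(E_n(g_{i,n};\zeta_i)-e_n)\int c_i+4K\tau+o(1).$$
Here we used $F_n\ge0$ to discard levels $s>1$. The right side is at most $F(u)+C\tau+o(1)$.

The function $\Phi$ of Lemma 6 differs from $\sum\theta_l(hy)\chi_{v_l}$ by $o(1)$ in mean. Hence
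$$\int_0^1\|T_nu_{n,s}-u\|_1\,ds\le2\tau+o(1).$$
For each $n$, some $s$ therefore satisfies
$$F_n(u_{n,s})+\tau^{-1/2}\|T_nu_{n,s}-u\|_1\le F(u)+C\sqrt\tau+o(1).$$
A diagonal argument as $\tau\to0$ completes the proof of Theorem 1. ∎

## 6. Compactness and minimizers

### Proof of Theorem 2(a)

Put $\hat R_n(v)=\sum_j2^{-|j|}R_n(v(\cdot+j))$, and define $\hat R$ from $R^{Z^0}$ in the same way. If $F_n(u_n)$ is bounded, then $\int_\Omega\hat R_n(T_nu_n)\le Ch$.

Call $v:\mathbb R^N\to[0,1]$ *frequent* if, along a subsequence, there are sets $X_n\subset\Omega$ with $|X_n|/h\to\infty$ such that $T_nu_n(x)\to v$ in $L^1_{\rm loc}$, uniformly for $x\in X_n$. A frequent $v$ has $\hat R(v)=0$. We show that it is a ground state.

**Step 1: the global average is almost constant on atoms.** The function $\Phi_n=\int_\Omega\chi_{T_nu_n(x)}\,dx$ is periodic. By (3) and (5), its level functions satisfy $\int_0^1(E_n(w_{n,s})-e_n)\,ds\le Ch$. They are therefore $\tau$-close to $\mathcal M$, except for a set of levels of measure at most $C_\tau h$.

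Let $c_n$ be a median of $\Phi_n$ on a gap $\alpha$. For small $\tau$ it follows that $|\Phi_n-c_n|\le C_\tau h$ on $\alpha$, outside a set of measure $2\tau$. Thus
$$(\Phi_n-c_n)/|X_n|\to0\quad\text{in measure on }\alpha. \tag{13}$$
Likewise, $\Phi_n/|X_n|\to0$ in measure on the top, and $(1-\Phi_n)/|X_n|\to0$ in measure on the bottom. Hence $\min\mathcal M\le v\le\max\mathcal M$.

**Step 2: a complementary configuration.** Suppose that $v$ splits the periodic lift of $\alpha$. Let $\Phi_n'=\int_{\Omega\setminus X_n}\chi_{T_nu_n(x)}\,dx$. By (13), $(c_n-\Phi_n')/|X_n|\to\chi_v$ locally in measure on the lift.

Consider the levels $c_n-s|X_n|$ with $\frac13<s<\frac23$. Since $\chi_v$ takes both values, these levels lie in $(0,1-|X_n|)$ for large $n$. By (3), one of the corresponding level functions of $\Phi_n'$ has $\hat R_n\le Ch/|X_n|\to0$. A limit $v'$ satisfies
$$\hat R(v')=0,\qquad\chi_{v'}=1-\chi_v\ \text{ on the lift of }\alpha .$$

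**Step 3: contradiction.** Let $B\times J$ be a ball times an interval inside the lift. Both $\chi_v$ and $1-\chi_v$ are nonincreasing in $t$ there, so $\chi_v=1_A(y)$ on $B\times J$. We claim that $1_A$ is constant. If $\eta>0$, this holds because $v\in H^1(B)$.

Let $\eta=0$. The mismatches of $v\vee v'$ and $v\wedge v'$ sum to those of $v$ and $v'$. Since $\hat R\ge0$ and $\hat R(v)=\hat R(v')=0$, the inequality of measures (2) is an equality for $v,v'$.

On $B$ we have $v\wedge v'=a$ and $v\vee v'=b$. So $A$ has no perimeter in $B\setminus\Sigma$. It has none on $B\cap\Sigma$ either, because there
$$d(a^-,a^+)+d(b^-,b^+)<d(a^-,b^+)+d(b^-,a^+).$$
To verify this, note that the non-strict inequality holds for any $W^\pm\ge0$: replace the two intermediate values on the right by their minimum and maximum. Now replace $W^\pm$ by $0$ on $J$. Since $a^\pm\le\inf J$ and $b^\pm\ge\sup J$, the left side is unchanged and the right side strictly decreases.

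Thus $\chi_v$ is locally constant on a connected open set, contradicting the splitting. As $\mathcal M$ is finite, the atoms cover $Y\times(0,1)$. So $v$ is periodic, and $\hat R(v)=0$ gives $v\in\mathcal M$.

**Step 4: conclusion.** For every $\tau>0$,
$$|\{x:\operatorname{dist}_{L^1(V)}(T_nu_n(x),\mathcal M)>\tau\}|=O(h). \tag{14}$$
Otherwise, remove from this set the points where $\hat R_n>1$, which have measure $O(h)$. The normalized laws of $T_nu_n$ on the remainder are supported in a compact subset of $L^1_{\rm loc}$. Any point in the support of a weak limit would be frequent and outside $\mathcal M$.

Let $\ell_n(x)$ be a ground state nearest to $T_nu_n(x)$, chosen constant on $\delta$-cells. By (14), $T_nu_n-\ell_n\to0$ in $L^1$.

Fix $\tau$ small, and let $z\in\delta\mathbb Z^N$ with $|z|_\infty\le h$. Ground states are invariant under translation by $z/h$. If neither $x$ nor $x+z$ lies in the set (14), their windows overlap in a full cell, so $\ell_n(x)=\ell_n(x+z)$. Iterating gives $\|\ell_n(\cdot+z)-\ell_n\|_1\le C(|z|+h)$ for all $z$. The Riesz–Kolmogorov theorem gives compactness. ∎

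### Proof of Theorem 2(b)

The concave functions $e_n(\lambda')+\lambda'\bar m$ converge pointwise. Testing with $v_\pm$ shows that $\lambda$ is the unique maximizer of the limit. Choose maximizers $\lambda_n$; then $\lambda_n\to\lambda$. On functions of mass $\bar m$ we have $G_n=\eta_n\psi_n+\varepsilon_nF_n$.

Let $v_{n,-}$ and $v_{n,+}$ be the least and greatest minimizers of $E_n$. They are $q^{-1}\mathbb Z^N$-periodic by symmetry. The one-sided derivatives of $e_n(\cdot)$ at $\lambda_n$ are $-\int v_{n,\pm}$, so $\int v_{n,-}\le\bar m\le\int v_{n,+}$.

It follows that $v_{n,\pm}\to v_\pm$. Hence $\mathcal B$ exists along the whole sequence, equals $0$ on $\mathcal M$, and is infinite elsewhere. By Theorem 1 and part (a), it remains to correct the mass of a recovery sequence $u_n$ for a set $A$ with $|A|=\theta$.

Put $u_{n,\pm}=v_{n,\pm}(\cdot/h)$, so that $F_n(u_{n,\pm})=0$. We have $F_n\ge0$ and
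$$F_n(u\vee u')+F_n(u\wedge u')=F_n(u)+F_n(u').$$
So we may assume $u_{n,-}\le u_n\le u_{n,+}$.

If the mass is too small, take a density point $x_0$ of $\Omega\setminus A$ and form the droplet
$$d_{n,r}=u_{n,-}+\min\{1,(r-|x-x_0|)_+/\varepsilon\}\,(u_{n,+}-u_{n,-}).$$
Only cells meeting the transition layer contribute to its energy, so $F_n(d_{n,r})\le C(r+h)^{N-1}$.

The mass of $u_n\vee d_{n,r}$ is continuous in $r$. For each fixed $r>0$ it eventually exceeds $\bar m$. It therefore equals $\bar m$ for some $r_n\to0$, at an extra cost $o(1)$. Excess mass is removed symmetrically. ∎

### Proof of Corollary 3

(i) Here $e=0$ and $\mathcal M=\{a,b\}$. Let $Z\in\mathcal C$ and $z=\int_a^bZ\,dt$. Inequality (6) with $(v,w)=(a,b)$ and $(b,a)$ gives $\operatorname{div}z=0$. The blow-up in Lemma 8, with $A_i=\emptyset$, gives $|z|\le\gamma$.

Conversely, for any such $z$, integration by parts shows that $z1_{\{a<t<b\}}/(b-a)$ is a calibration. Thus
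$$\sigma_\alpha(\nu)=\max\Big\{\nu\cdot\int_Y z:\operatorname{div}z=0,\ |z|\le\gamma\Big\},$$
which is the stated infimum by $L^1$–$L^\infty$ duality.

For the last assertion take $\lambda_n=0$. Then $E_n(v)\ge\eta_n\int|\nabla v|^2$, with equality at $a$ and $b$. So $e_n/\eta_n\to e_*:=\min\{\int|\nabla a|^2,\int|\nabla b|^2\}$, and $\mathcal B(v)=\ell(\int|\nabla v|^2-e_*)$ on $\mathcal M$. Apply Theorem 1.

(ii) Here $\eta=1$. For $|\nu|=1$, Young's inequality shows that $2\sqrt{W^*(t)-\lambda t-e}\;\nu$ is a calibration. This gives the lower bound on $\sigma_\alpha(\nu)$. The proof of Lemma 8(iii), with a nearly optimal profile $g$ in direction $\nu$, gives the upper bound. ∎

## 7. Two components: proof of Theorem 4

We use two known results.

- **Berger's theorem** [Be]. It is undecidable whether a finite set of Wang tiles (unit squares with coloured edges, to be matched) tiles the plane. Some sets tile it, but never periodically.
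- **The fixed-scale limit** of [CFG]. Under (W1)–(W5), on a fixed torus, the functionals $\int W/\eta+\eta|\nabla v|^2$ are equicoercive and $\Gamma$-converge as $\eta\to0$ to $\int_{J_v}d_W(v^-,v^+)\,d\mathcal H^1$, for $v$ with values in the wells. The lower bound is local. Here $d_W(p,p')=\inf_z(d^-(p,z)+d^+(z,p'))$, where $d^\pm$ are the geodesic distances for the weights $2\sqrt{W^\pm}$ on the two sides.

**Step 1: from tiles to a planar Ising model.** This step follows familiar ideas [Ba, Ra]. Encode colours by bits. In each unit square draw a Boolean circuit that reads the bits on the four sides and checks that they form a tile of $\mathcal T$. Crossings can be removed by the standard planar crossover circuit [Go].

Give each gate its own variables in $\{0,1\}$, and impose the penalties
$$(x-z)^2,\qquad(x+z-1)^2,\qquad xy-2z(x+y)+3z,\qquad1-z$$
for a wire, a NOT gate, an AND gate and the output, respectively. Each is zero when the constraint holds and at least $1$ otherwise. Join corresponding terminals of adjacent squares by wires. The interaction graph is planar and periodic.

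Let $\Pi_k$ be the total penalty on the torus of side $k$. Then $\min\Pi_k=0$ exactly when there is a $k\mathbb Z^2$-periodic tiling. If $\mathcal T$ tiles the plane, then $\min\Pi_k=O(k)$. If it does not, compactness gives a square of some side $k_0$ that cannot be tiled, and $\min\Pi_k\ge\lfloor k/k_0\rfloor^2$.

Put $s=2x-1$ and use $2xy=x+y-1_{\{x\ne y\}}$. Up to an integer constant per cell, $2\Pi_k$ becomes
$$\mathcal I_k(s)=\sum_{\text{edges }ij}|J_{ij}|\,1_{\{s_is_j\ne\operatorname{sgn}J_{ij}\}},\qquad J_{ij}\in\mathbb Z\setminus\{0\}.$$
Linear terms are represented by pendant vertices pinned to $+1$.

Finally, draw the graph on a fine square grid, replacing vertices by trees of strong positive couplings. If each of these exceeds the total external coupling of its tree, minimizers are constant on trees and the minimum is unchanged. So we may assume that the graph is a periodic subgraph of a grid.

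**Step 2: from the Ising model to a potential.** Identify the target $\mathbb R^2$ with $\mathbb C$. Replace each vertex by a small square. Replace each edge by a rectangle of width $w|J_{ij}|$ joining the two squares. All dimensions are rational, and $w$ is small. Let $\xi\in[0,1]$ be the normalized coordinate along a rectangle, and let $\Lambda\ge1$ be an integer. Define $W$ as follows.

| Region | $W(y,u)$ |
|---|---|
| free square | $\Lambda^2\operatorname{dist}^2(u,\{\pm1\})$ |
| pinned square | $\Lambda^2\lvert u-1\rvert^2$ |
| rectangle, $J_{ij}>0$ | $\operatorname{dist}^2(u,\{\pm1\})$ |
| rectangle, $J_{ij}<0$ | $\operatorname{dist}^2(u,\{\pm \exp(\mathrm i\pi\xi)\})$ |
| background | $\lvert u\rvert^2$ |

This potential is periodic and piecewise locally Lipschitz. It has two piecewise Lipschitz wells, which coincide in some regions, and it is quadratic near the wells and at infinity. So it satisfies (W1)–(W5).

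For a potential $\Lambda^2\operatorname{dist}^2(\cdot,\text{wells})$, the function $\Lambda\operatorname{dist}^2(\cdot,\text{wells})$ is $1$-Lipschitz for the geodesic distance. This gives lower bounds for $d_W$, and straight segments attain them. The costs per unit length are:

- $2\Lambda$ for a wall inside a square, and $2$ for a wall inside a rectangle;
- $0$ or $2$ at a square–rectangle contact, according to whether the traces agree;
- $\Lambda/(\Lambda+1)$ for a square and $\frac12$ for a rectangle in contact with the background, whichever well is used.

The background contacts contribute a rational constant per cell.

For a square $Q$ and $v\in BV(Q;\{\pm1\})$, the trace and Poincaré inequalities give
$$\min_{s=\pm1}\mathcal H^1(\partial Q\cap\{v\ne s\})\le C_1\operatorname{Per}(\{v=1\};Q),$$
with $C_1$ universal. Fix $\Lambda\ge C_1$. Then $v$ can be made constant on each square without increasing the energy.

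Given these constants, slice each rectangle lengthwise. Its least cost is $2w|J_{ij}|$ if $s_is_j\ne\operatorname{sgn}J_{ij}$, and $0$ otherwise. Therefore
$$e^{(k)}=c+4wk^{-2}\min\Pi_k$$
with $c$ rational and computable. This proves assertions 2 and 3, and $e^{(\infty)}\ge c$.

**Step 3: the joint limit.** Let $e_\eta^{(k)}$ be the minimum of $\int W/\eta+\eta|\nabla v|^2$ per unit area on the torus of side $k$. Then $e_\eta^{(k)}\le e_\eta^{(1)}\le C$ for small $\eta$. Projecting onto the unit disc, we may assume $|v|\le1$.

Cut $v$ off to zero within distance $\eta$ of an integer grid line. This costs at most a constant times the sum of its length and the energy in the adjacent unit strips. Averaging over the position of a grid of spacing $k$ makes the cost $O(1/k)$ per unit area.

We can thus cut a minimizer on the torus of side $L$ into $k$-squares with zero boundary values. Conversely, we can assemble a competitor on that torus from such squares, filling the remainder with unit squares. This gives
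$$|e_\eta^{(L)}-e_\eta^{(k)}|\le C(1/k+k/L)\qquad(k\le L).$$
Take $L=1/\delta_n$ and $\eta=\varepsilon_n/\delta_n$, so that $e_\eta^{(L)}=\frac{\delta_n}{\varepsilon_n}\min G_n$. Let $n\to\infty$ and then $k\to\infty$. Since $e^{(jk)}\le e^{(k)}$, the limit is $\inf_ke^{(k)}$. This proves assertion 1, and undecidability follows from Berger's theorem.

Finally, take $\mathcal T$ aperiodic, and let $u_n$ converge strongly two-scale with respect to cells of side $k\delta_n$. Localize the nonnegative energy density with the translates of $\rho(\cdot/k)$ by $k\mathbb Z^2$. The local lower bound and Fatou's lemma give
$$\liminf\frac{\delta_n}{\varepsilon_n}G_n(u_n)\ge e^{(k)}>e^{(\infty)}.$$
Hence $(G_n(u_n)-\min G_n)/\varepsilon_n\to\infty$. ∎
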